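\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title{Triangles and the spectral radius:\\ short proofs of two theorems of Ning and Zhai}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract:}
Ning and Zhai proved that a graph with $m$ edges and spectral radius
$\lambda\ge\sqrt m$ has at least $\lfloor\frac{\sqrt m-1}{2}\rfloor$ triangles,
unless it is complete bipartite apart from isolated vertices. We give a one-page
proof, which yields the stronger bound $\frac{\lambda-1}{2}$. It adds up the
eigenvalue equations at the three vertices of a triangle of largest Perron weight.
The same inequality gives a short proof of their second theorem: an $n$-vertex
graph with $\lambda^2\ge\lfloor\frac{n^2}{4}\rfloor$, other than the bipartite
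Tur\'an graph, has at least $\lfloor\frac n2\rfloor-1$ triangles. The only outside
fact we use is that $\lambda$ has a nonnegative eigenvector.

\section{Introduction}

By Mantel's theorem \cite{M07}, an $n$-vertex graph contains a triangle once it has
more edges than $T_{n,2}=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. Rademacher
(see \cite{E55}) found that $\lfloor\frac n2\rfloor$ triangles then appear, and
Mubayi \cite{M10} obtained counting results of this kind for all color-critical graphs.

These questions have spectral counterparts. Let $G$ be a simple graph with $m$ edges,
$t(G)$ triangles and adjacency spectral radius $\lambda(G)$. Nosal \cite{N70} showed
that $\lambda(G)>\sqrt m$ forces a triangle, and Bollob\'as and Nikiforov \cite{BN07}
proved that $t(G)\ge\frac13\lambda(G)(\lambda^2(G)-m)$. This bound vanishes at Nosal's
threshold. Ning and Zhai obtained sharp counts at the threshold itself, both for
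given size and for given order.

\begin{thm}[Ning and Zhai \cite{NZ23}]\label{Thm:size}
If $G$ has $m$ edges and $\lambda(G)\ge\sqrt m$, then either
$t(G)\ge\lfloor\frac{\sqrt m-1}{2}\rfloor$ or $G$ is complete bipartite apart from
isolated vertices.
\end{thm}

\begin{thm}[Ning and Zhai \cite{NZ23}]\label{Thm:order}
If $G$ has $n$ vertices and $\lambda(G)\ge\sqrt{\lfloor n^2/4\rfloor}$, then either
$t(G)\ge\lfloor\frac n2\rfloor-1$ or $G\cong T_{n,2}$.
\end{thm}

The proof of Theorem \ref{Thm:size} in \cite{NZ23} excludes five induced subgraphs
by trace formulae, interlacing and numerically computed eigenvalues, and then
analyses the graphs that remain. Theorem \ref{Thm:order} has a separate proof,
through nine claims about an extremal counterexample.

Much has been added since. Zhang and Zhai \cite{ZZ26} and Chen, Li and Tang
\cite{CLT26} counted triangles further above the threshold, and the count of books
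in \cite{CLT26} includes an asymptotic form of Theorem \ref{Thm:size}. Graphs in
which no vertex meets every triangle were treated by Li, Feng and Peng \cite{LFP25}
for given order, and by Cai and Zhang \cite{CZ26} for given size. The work closest
to ours is that of Zhao, You, Zeng and Zhang \cite{ZYZZ26}, refined by Li, Liu and
Ning \cite{LLN26}. With the hypothesis and the exception of Theorem \ref{Thm:size},
they find $\frac13\lambda(G)$ triangles on a single edge. The constant $\frac13$ is
optimal for that problem, so their result does not give Theorem \ref{Thm:size}.

We prove Theorem \ref{Thm:size} in the following stronger form.

\begin{thm}\label{Thm:main}
If $G$ has $m$ edges and $\lambda(G)\ge\sqrt m$, then either
$$t(G)\ge\frac{\lambda(G)-1}{2}$$
or $G$ is complete bipartite apart from isolated vertices.
\end{thm}

\noindent
\textbf{Remark.} In particular, the floor in Theorem \ref{Thm:size} may be replaced
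by a ceiling. Equality holds for an example from \cite{NZ23}, namely $K_{a,4a+4}$
with an edge added to the larger part. Put weight $1$ on the smaller part, $\frac12$
on the ends of the new edge, and $\frac{a}{2a+1}$ elsewhere. This is a positive
eigenvector with eigenvalue $2a+1=\sqrt m$, and the graph has $a$ triangles.

\vspace{2mm}
The inequality behind Theorem \ref{Thm:main} also gives the next statement, which
reduces Theorem \ref{Thm:order} to a count involving no eigenvalues.

\begin{thm}\label{Thm:surplus}
If $G$ has $m$ edges and $\lambda^2(G)\ge m+1$, then $t(G)>\lambda(G)-2$.
\end{thm}

Several ingredients are known, although we prove all that we use.
Lemma \ref{Lem:heavy} rests on the usual expansion of $\lambda^2$ at a vertex of
largest weight. This expansion is used in \cite{NZ23}, and the edges whose ends have
total weight above $1$ are singled out in \cite{CLT26}. Identity (\ref{eq:global})
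and the idea of summing the eigenvalue equations over a triangle come from the
booksize argument of \cite{ZYZZ26}, for which we rely on the account in
\cite[Section 2.1]{LLN26}. They are weighted forms of counts due to Khad\v{z}iivanov
and Nikiforov \cite{KN79} and to Bollob\'as and Nikiforov \cite{BN05}; see also
\cite{N21}. That argument sums over all triangles. We use only the heaviest one,
whose weight bounds every term that occurs and then cancels. The passage from a
statement about size to one about order has a parallel for books in \cite{LLN26}.

We write $V=V(G)$, $\lambda=\lambda(G)$ and $t=t(G)$. A vertex $u$ has neighborhood
$N(u)$ and degree $d(u)$, and $d_S(u)=|N(u)\cap S|$ for $S\subseteq V$. Triangles are
identified with their vertex sets. Let $t_u$ be the number of edges with both ends in
$N(u)$, which is the number of triangles containing $u$. Let $s_u$ be the number of
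edges with no end in $N(u)$. Counting each edge once for each of its ends in $N(u)$
gives
\begin{equation}\label{eq:local}
\sum_{v\in N(u)}d(v)=m+t_u-s_u.
\end{equation}

Section \ref{Sec:2} proves Theorems \ref{Thm:main} and \ref{Thm:surplus}, and hence
Theorem \ref{Thm:size}. Section \ref{Sec:3} proves Theorem \ref{Thm:order}, and
Section \ref{Sec:4} raises two questions.

\section{Proofs of Theorems \ref{Thm:main} and \ref{Thm:surplus}}\label{Sec:2}

Both theorems are trivial for $m=0$, so let $m\ge1$. We do not assume that $G$ is
connected. By the Perron--Frobenius theorem, the adjacency matrix $A$ has a
nonnegative eigenvector $x$ for $\lambda$. Scale it so that its largest entry is $1$,
and call $x(S)=\sum_{v\in S}x_v$ the \emph{weight} of $S\subseteq V$. The eigenvalue
equations read $\lambda x_v=x(N(v))$.

\begin{lem}\label{Lem:heavy}
If $\lambda^2\ge m$, then either $G$ has a triangle of weight at least $2$ or $G$ is
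complete bipartite apart from isolated vertices.
\end{lem}

\begin{proof}
Choose $u$ with $x_u=1$ and put $U=N(u)$. Then $x(U)=\lambda$, and each $v\in U$ has
positive weight because $\lambda x_v\ge x_u$. We have
$$m\le\lambda^2=\sum_{v\in U}\sum_{w\in N(v)}x_w.$$
To this sum, an edge $vw$ inside $U$ contributes $x_v+x_w$, an edge $vw$ with
$v\in U$ and $w\notin U$ contributes $x_w\le1$, and any other edge contributes $0$.

If $U$ spans an edge, it follows that some edge $vw$ inside $U$ contributes at
least $1$. The triangle $\{u,v,w\}$ then has weight at least $2$.

Otherwise every edge contributes exactly $1$, so every edge joins $U$ to
$W=\{w\notin U:x_w=1\}$. Each $w\in W$ has $N(w)\subseteq U$ and
$x(N(w))=\lambda=x(U)$, so $N(w)=U$. Thus the edges of $G$ are exactly the pairs
between $U$ and $W$.
\end{proof}

\begin{lem}\label{Lem:key}
Let $T$ be a triangle of largest weight, and let $Z=\{z\notin T:d_T(z)\ge2\}$. Then
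\begin{equation}\label{eq:key}
(\lambda^2-m)\,x(V)+(\lambda-t-2)\,x(T)\le\sum_{z\in Z}d_T(z)x_z.
\end{equation}
\end{lem}

\begin{proof}
The left side of (\ref{eq:local}) is the $u$-th entry of $A^2\mathbf 1$. Taking the
inner product with $x$, we get
\begin{equation}\label{eq:global}
(\lambda^2-m)\,x(V)+\sum_{u\in V}s_ux_u=\sum_{u\in V}t_ux_u.
\end{equation}
The right side is the sum of the weights of all triangles, so it is at most $t\,x(T)$.

Now add the eigenvalue equations at the three vertices of $T$. If $u\in T$, then
$d_T(u)=2$. If $d_T(u)=1$, then one edge of $T$ has no end in $N(u)$, so $s_u\ge1$.
Therefore
$$\lambda\,x(T)=\sum_{u\in V}d_T(u)x_u
\le2x(T)+\sum_{u\in V}s_ux_u+\sum_{z\in Z}d_T(z)x_z.$$
Substituting $\sum_us_ux_u\le t\,x(T)-(\lambda^2-m)\,x(V)$ gives (\ref{eq:key}).
\end{proof}

\noindent
{\bf Proof of Theorem \ref{Thm:main}.}
By Lemma \ref{Lem:heavy}, we may assume that $G$ has a triangle of weight at least $2$.
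Take $T$ and $Z$ as in Lemma \ref{Lem:key}, so that $x(T)\ge2$. A vertex $z\in Z$ forms
$\binom{d_T(z)}2\ge\frac12d_T(z)$ triangles with the edges of $T$. These triangles
differ from each other and from $T$, so $\sum_{z\in Z}d_T(z)\le2(t-1)$. Since
$\lambda^2\ge m$ and $x_z\le1$, inequality (\ref{eq:key}) gives
$$(\lambda-t-2)\,x(T)\le2(t-1)\le(t-1)\,x(T).$$
Hence $\lambda\le2t+1$. $\hfill\blacksquare$

\vspace{3mm}
\noindent
{\bf Proof of Theorem \ref{Thm:surplus}.}
Complete bipartite graphs have $\lambda^2=m$, so $G$ has a triangle by
Lemma \ref{Lem:heavy}. Take $T$ and $Z$ as in Lemma \ref{Lem:key}, and suppose that
$\lambda\ge t+2$. Then (\ref{eq:key}) gives $x(V)\le\sum_{z\in Z}d_T(z)x_z$.
Consequently $x(Z)>0$ and
$$x(V\setminus Z)\le\sum_{z\in Z}(d_T(z)-1)x_z\le\sum_{z\in Z}\binom{d_T(z)}2x_z.$$
For a vertex $y$ of largest weight in $Z$, it follows that
$$\lambda x_y\le d_Z(y)x_y+x(V\setminus Z)
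\le\Bigl(d_Z(y)+\sum_{z\in Z}\binom{d_T(z)}2\Bigr)x_y.$$
The last sum counts the triangles with exactly two vertices in $T$. Any two vertices
of $Z$ have a common neighbor in $T$, so at least $d_Z(y)$ triangles have exactly one
vertex in $T$. As $x_y>0$, we obtain $\lambda\le t$, a contradiction.
$\hfill\blacksquare$

\section{Proof of Theorem \ref{Thm:order}}\label{Sec:3}

Put $k=\lfloor\frac n2\rfloor$ and $q=\lfloor\frac{n^2}4\rfloor=k(n-k)$.
Theorem \ref{Thm:surplus} will cover the graphs with fewer than $q$ edges. For the
others we need a variant of Rademacher's theorem that goes back to Erd\H{o}s
\cite{E64}. We derive it from (\ref{eq:local}) by the familiar plan of finding a
bipartition with few edges inside its parts.

\begin{lem}\label{Lem:edge}
If $m\ge q$ and $G\not\cong T_{n,2}$, then $t\ge k-1$.
\end{lem}

\begin{proof}
Suppose that $t\le k-2$; in particular $k\ge2$. Every vertex satisfies
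$d(v)(n-d(v))\le q\le m$, and summing gives $\sum_vd(v)^2\ge mn$. Summing
(\ref{eq:local}) gives $\sum_vd(v)^2=mn+3t-\sum_us_u$. Hence
$\sum_us_u\le3t=\sum_ut_u$, and some vertex $u$ has
$$j:=t_u+s_u\le\frac{6t}{n}\le\frac{3(k-2)}{k}<k.$$

Split $V$ into $N(u)$ and its complement. Exactly $j$ edges lie inside the parts, so
at least $q-j$ edges cross. Let the smaller part have $k-i$ vertices, where $i\ge0$.
The number of crossing pairs is
$$(k-i)(n-k+i)=q-i(n-2k+i)\le q-i,$$
so at most $j-i$ of them are non-edges.

If $j=0$, then $i=0$ and $G\cong T_{n,2}$, which is excluded. Thus $1\le j\le k-1$.
Each edge inside a part forms a triangle with at least $(k-i)-(j-i)=k-j$ vertices of
the other part. Such a triangle has only one edge inside a part, so
$t\ge j(k-j)\ge k-1$, a contradiction.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{Thm:order}.}
If $m\ge q$, apply Lemma \ref{Lem:edge}. Otherwise $\lambda^2\ge q\ge m+1$, and
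Theorem \ref{Thm:surplus} gives $t>\lambda-2\ge\sqrt q-2\ge k-2$. Since $t$ is an
integer, $t\ge k-1$. $\hfill\blacksquare$

\section{Concluding remarks}\label{Sec:4}

Theorem \ref{Thm:surplus} is tight up to the additive constant. Indeed, for $a\ge2$,
adding an edge to $K_{a,a}$ gives a graph with $m=a^2+1$ and
$\lambda\ge\frac{2m}{n}=a+\frac1a$, so that $\lambda^2>m+1$ and $t=a<\lambda$. Does
$\lambda^2\ge m+1$ always imply $t\ge\lambda-1$? Equality would hold for $K_3$.

Cai and Zhang \cite{CZ26} proved that $t\ge\lambda-C$ whenever $\lambda>\sqrt m$ and
no vertex lies in all triangles, where $C$ is a very large absolute constant. We do
not know whether a refinement of (\ref{eq:key}) gives their theorem with a small $C$.

\end{document}
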